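\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theoremAlph}{Theorem}
\renewcommand{\thetheoremAlph}{\Alph{theoremAlph}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\II}{\mathrm{I\!I}}

\begin{document}

\title[Twisted Suspensions and Boundaries of Disc Bundles]{Positive Ricci Curvature on Twisted Suspensions and on Boundaries of Disc Bundles}
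\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be obtained from a closed manifold of positive Ricci curvature by removing handles of index at least $3$. We prove that the boundary of every linear disc bundle of rank at least $2$ over $W$ admits a metric of positive Ricci curvature. The case of a single handle is the lifting theorem of Sha--Yang and Reiser for spinnings and twisted suspensions. We also prove the lifting theorem for the twisted suspension with the non-trivial framing, which was left open by Reiser. As applications, all spinnings of a closed manifold with finite fundamental group, and its products with spheres, admit positive Ricci curvature once the sphere has large dimension, and every simply-connected finite homotopy type occurs below the middle dimension of a closed manifold of positive Ricci curvature.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

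Let $M^n$ be a closed connected manifold and let $E\to M$ be a Euclidean vector bundle of rank $p+1\geq 2$, with disc bundle $\D(E)$ and sphere bundle $\Sph(E)$. Surgery on one fibre of $\Sph(E)$ yields the \emph{generalized $p$-spinning} of $M$, a construction modelled on Artin's spun knots. If $M^\circ$ denotes the complement of an open disc in $M$, the result is
\[ \Sigma_EM=\partial\D(E|_{M^\circ}). \]
For a complex line bundle with Euler class $e$ this is the \emph{twisted suspension} $\Sigma_eM$ of Galaz-Garc\'ia and Reiser \cite{GR23}, which extends a construction of Duan. In this case the fibre has a second normal framing, and surgery with it gives another suspension $\widetilde\Sigma_eM$.

Suppose that $n\geq3$ and that $M$ admits a metric of positive Ricci curvature. Sha and Yang \cite{SY91} proved that $\Sigma_EM$ then admits one as well if $p\geq2$ or $E$ is trivial, and Reiser \cite[Theorem A]{Re24} proved this for all $\Sigma_eM$. These results have three limitations: only discs are removed from $M$, the suspension $\widetilde\Sigma_e$ is not covered, and $M$ itself must have positive Ricci curvature. We address them in this order.

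\begin{theoremAlph}\label{T:A}
Let $M$ be a closed manifold of dimension $n\geq3$ that admits a metric of positive Ricci curvature. Let $W\subsetneq M$ be a compact submanifold of codimension zero such that $M$ is obtained from $W$ by attaching handles of index at least $3$. Then, for every Euclidean vector bundle $E\to W$ of rank at least $2$, the manifold $\partial\D(E)$ admits a metric of positive Ricci curvature. If $E$ is a complex line bundle, the metric can be chosen invariant under the circle action.
\end{theoremAlph}

The theorems of Sha--Yang and Reiser are the case $W=M^\circ$. In Theorem \ref{T:A} we may remove a neighbourhood of any closed submanifold, or any subcomplex, of codimension at least $3$. Each handle corresponds to a surgery on the total space, and, unlike in the surgery theorems of \cite{SY91,Wr98,Re23}, we do not assume that the surgery sphere is round or small.

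Both numerical bounds are sharp by the theorem of Bonnet--Myers. The complement of $W=S^1\times D^{n-1}$ in $S^n$ consists of a $2$-handle and an $n$-handle, and here $\partial\D(E)$ has infinite fundamental group. For the trivial bundle of rank $1$ over $S^{n-1}\times D^1\subset S^n$ we obtain $S^{n-1}\times S^1$.

Our second result answers the question raised in \cite[Remark 1.1]{Re24}.

\begin{theoremAlph}\label{T:B}
Let $M$ be a closed manifold of dimension $n\geq3$ that admits a metric of positive Ricci curvature, and let $e\in H^2(M;\Z)$. Then $\widetilde\Sigma_eM$ admits a metric of positive Ricci curvature that is invariant under a circle action.
\end{theoremAlph}

More generally, we lift positive Ricci curvature from the orbit space of any semi-free circle action whose fixed set is non-empty and has codimension $4$, see Theorem \ref{T:codim4}. The lifting theorem of Searle--Wilhelm \cite{SW15} does not apply here, since it requires principal orbits with finite fundamental group.

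Theorem \ref{T:A} gives new manifolds even for $M=S^n$. We use this to remove the curvature hypothesis on the manifold being spun.

\begin{theoremAlph}\label{T:C}
Let $B$ be any closed connected manifold of dimension $n\geq3$ and let $E\to B$ be a Euclidean vector bundle of rank $p+1\geq2$.
\begin{enumerate}
\item If $\pi_1(B)$ is finite, then $\Sigma_EB$ and $\Sph(E)$ admit metrics of positive Ricci curvature for all $p\geq p_0$, where $p_0$ depends only on $n$ and $\pi_1(B)$.
\item If $B$ is simply-connected, then $\Sph(E)$ admits such a metric for $p\geq 2n-2$. The same holds for $\Sigma_EB$ if $n\geq6$ and $p\geq2n-8$, or if $n=5$ and $p\geq 1$.
\end{enumerate}
\end{theoremAlph}

In particular, a closed manifold $B$ has finite fundamental group if and only if $B\times S^p$ admits positive Ricci curvature for large $p$. By a result of Lott \cite{Lo03}, such metrics on $B\times S^p$ were known to exist when $B$ has positive Bakry--\'Emery Ricci curvature. That condition was established for simply-connected spin $5$-manifolds by Reiser--Tripaldi \cite{RT24} and for homotopy spheres of dimension at least $7$ by Li \cite{Li26}.

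\begin{remark}
We do not know whether $\Sigma_eB$ admits positive Ricci curvature for \emph{every} simply-connected $B$. Theorem \ref{T:C} proves this for $n=5$, but the case $n\geq6$ remains open. Two natural variants are false. First, let $B^8$ be simply-connected and spin with odd $\hat A$-genus. Then $\widetilde\Sigma_0B$ is spin bordant to $B\times S^1$ with the non-bounding spin structure on $S^1$, so it does not even admit positive scalar curvature \cite{Hi74}. Second, $p_0$ must depend on $\pi_1(B)$. Indeed, every finite group occurs as $\pi_1(B)$ for $n=4$, whereas in a fixed dimension positive Ricci curvature forces a nilpotent subgroup of bounded index \cite{KW11}.
\end{remark}

Finally, positive Ricci curvature imposes no restriction on the homotopy type of a simply-connected manifold below the middle dimension.

\begin{theoremAlph}\label{T:D}
Let $N\geq6$ and let $K$ be a finite simply-connected CW complex of dimension $d\leq N/2$. Then there is a closed $N$-manifold $X$ of positive Ricci curvature with an $(N-d)$-connected map $X\to K$. In particular, in each dimension $N\geq6$, every finitely generated abelian group is the second homology group of a closed simply-connected manifold of positive Ricci curvature.
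\end{theoremAlph}

The last assertion solves the realization problem for second homology stated in the introduction of \cite{Re24}. It fails for $N=5$, where $\Z/3$ is excluded by Barden's classification \cite{Ba65}.

Our proofs insert Ricci-flat models along submanifolds: the Schwarzschild metric for Theorem \ref{T:A} and the Taub--NUT metric for Theorem \ref{T:B}. At distance $r$ from the submanifold, the geometry of the submanifold causes errors of order $r^{-1}$. We absorb them with a conformal factor $e^{-2\delta r^\beta}$, $\beta<1$, which creates Ricci curvature of order $r^{\beta-2}$. Conformal changes along submanifolds also play a role in \cite{SW15}. The use of a small warped factor to permit local changes of topology goes back to \cite{SY91} and was developed in \cite{HNW25,RT24}. Bru\`e--Naber--Semola \cite{BNS25} used the Gibbons--Hawking ansatz to obtain positive Ricci curvature on $4$-manifolds with circle actions.

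Section \ref{S:prel} contains curvature formulae and the conformal deformation. Theorems \ref{T:A} and \ref{T:B} are proved in Sections \ref{S:A} and \ref{S:B}, and Theorems \ref{T:C} and \ref{T:D} in Section \ref{S:appl}.

\section{Preliminaries}\label{S:prel}

\subsection{Curvature formulae and gluing}

We set $\Delta=\tr\Hess$ and $\II(u,v)=\langle\nabla_u\nu,v\rangle$, where $\nu$ is the outward unit normal. A boundary is \emph{strictly convex} if $\II>0$. Bounds for tensors refer to orthonormal frames of the metric under consideration, and $ds_q^2$ is the unit round metric on $S^q$.

For a metric $G$ on an $N$-manifold we have
\begin{align}
\Ric(e^{2v}G)&=\Ric(G)-(N-2)(\Hess v-dv^2)-\big(\Delta v+(N-2)|dv|^2\big)G,\label{E:conf}\\
\II(e^{2v}G)&=e^v\big(\II(G)+(\partial_\nu v)\,G\big).\label{E:confII}
\end{align}
For a warped product $g+\psi^2g_F$ with $\dim F=q$, the mixed Ricci curvatures vanish, and the blocks tangent to the base and the fibre are
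\begin{equation}\label{E:warp}
\Ric(g)-q\frac{\Hess\psi}{\psi},\qquad \Ric(g_F)-\Big(\frac{\Delta\psi}{\psi}+(q-1)\frac{|d\psi|^2}{\psi^2}\Big)\psi^2g_F .
\end{equation}
If a bundle with fibre $F$ has a structure group acting isometrically and is equipped with a connection, we also write $g+\psi^2g_F$ for the metric in which the horizontal and vertical spaces are orthogonal and carry the metrics $g$ and $\psi^2g_F$. The following is a standard consequence of O'Neill's formulae \cite[9.36]{Be87}, since the $A$-tensor and its horizontal derivatives are $O(\varepsilon)$.

\begin{lemma}\label{L:bundle}
Let the base $W$ and the fibre $F$ be compact. As $\varepsilon\to0$, the Ricci tensor of $g+\varepsilon^2\psi^2g_F$ is that of the corresponding warped product, up to errors $O(\varepsilon^2)$ in the horizontal and vertical blocks and $O(\varepsilon)$ in the mixed block. These bounds are uniform while $\log\psi$ stays bounded in $C^2$.

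Over $\partial W$, the second fundamental form is $\II_{\partial W}$ on horizontal vectors and $\partial_\nu\psi/\psi$ on vertical unit vectors. Its mixed block is $O(\varepsilon)$, and vanishes if the connection is pulled back from $\partial W$ along normal geodesics.
\end{lemma}

\begin{theorem}[Perelman \cite{Pe97}, see also \cite{BWW19}]\label{T:glue}
Let two compact manifolds of positive Ricci curvature be glued by an isometry between boundary components, and suppose that the sum of the second fundamental forms is positive definite. Then the metric can be smoothed in an arbitrarily small neighbourhood of the seam so that it has positive Ricci curvature.
\end{theorem}

The proof writes the metric near the seam as $dt^2+g_t$ and smooths $g_t$ in the variable $t$ only. It therefore preserves invariance under a compact group.

\subsection{Conformal changes along submanifolds}

In dimension $N\geq3$ we set $\beta=1-\frac1{2N}$.

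\begin{lemma}\label{L:gain}
For each $C\geq1$ there are $c,t_*>0$, depending only on $C$ and $N$, with the following property. Let $G$ be a metric on an $N$-manifold and let $t>0$ and $\mu\geq1/t$ be smooth functions with
\begin{equation}\label{E:hyp}
C^{-1}\leq|dt|\leq C,\qquad \Hess t\geq-CG,\qquad \Delta t\geq\mu|dt|^2-C.
\end{equation}
Then, for all $\delta\in(0,1]$ and wherever $t\leq t_*$,
\[ \Ric(e^{-2\delta t^\beta}G)\geq\Ric(G)+c\,\delta\, t^{\beta-1}\mu\, G. \]
\end{lemma}

\begin{proof}
We have $\Hess t^\beta=\beta t^{\beta-1}(\Hess t-\frac{1-\beta}{t}dt^2)$. By \eqref{E:conf} and \eqref{E:hyp}, the difference of the two Ricci tensors is at least
\[ \delta\beta t^{\beta-1}\Big(\mu|dt|^2-NC-N(1-\beta)\frac{|dt|^2}{t}-Nt^{\beta-1}|dt|^2\Big)G. \]
Since $\mu t\geq1$, the bracket is at least $\mu|dt|^2(\frac12-NC^3t-Nt^\beta)$.
\end{proof}

This lets us replace a metric near a submanifold by any model that agrees with it to order zero.

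\begin{lemma}\label{L:normal}
Let $(X^N,G)$ be compact with positive Ricci curvature. Let $S\subset X$ be a compact neat submanifold and $U$ a closed tubular neighbourhood with fibrewise norm $r$. Let $G_0$ be a metric on $U$ that equals $G$ at all points of $S$ and satisfies \eqref{E:hyp} on $U\setminus S$ with $t=r$ and $\mu=1/r$. Fix a smooth function $\phi$ on $X\setminus S$ that is supported in $U$, depends only on $r$, and equals $r^\beta$ near $S$.

Then for all sufficiently small $\delta>0$ and all $\eta\in(0,1)$ there is a cut-off function $\chi=\chi(r)\in[0,1]$, equal to $1$ near $S$ and supported in $\{r<\eta\}$, with $|r\chi'|+|r^2\chi''|\leq\eta$, such that
\[ e^{-2\delta\phi}G_\chi,\qquad\text{where }G_\chi=G+\chi\cdot(G_0-G), \]
has positive Ricci curvature on $X\setminus S$.
\end{lemma}

\begin{proof}
Cut-off functions as in the statement exist with arbitrarily small support: take a slowly varying function of $\log r$. Since $G-G_0=O(r)$, the coordinate derivatives of $G_\chi-G_0$ of order $i\leq2$ are $O(r^{1-i})$, uniformly for all such $\chi$ and for $\chi=0$. Hence $\Ric(G_\chi)=O(1/r)$. Moreover, as $\Hess r=O(1/r)$, the Hessians and Laplacians of $r$ with respect to $G_\chi$ and $G_0$ differ by $O(1)$. So Lemma \ref{L:gain} applies to $G_\chi$ on a set $\{0<r\leq r_0\}$, with $r_0$ and $c$ independent of $\chi$ and $\delta$.

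Taking $\chi=0$, we see that $e^{-2\delta\phi}G$ has positive Ricci curvature on this set. On its complement the same holds for small $\delta$ by compactness. Fix such a $\delta$. For $r\leq r_0$ we have
\[ \Ric(e^{-2\delta\phi}G_\chi)\geq\big(c\delta r^{\beta-2}-C'r^{-1}\big)G_\chi \]
with $C'$ independent of $\chi$. As $\beta<1$, this is positive for $r$ below some $r_1>0$, and we choose $\chi$ with support in $\{r<r_1\}$.
\end{proof}

\subsection{Semi-free circle actions}\label{SS:semifree}

Let $S^1$ act semi-freely on a closed manifold $X$, and suppose that all components of the fixed set $Z$ have codimension $4$. The normal bundle of $Z$ is then of the form $\xi=Q\times_{\mathrm U(2)}\C^2$ for a principal $\mathrm U(2)$-bundle $Q\to Z$, with $S^1$ acting by scalars. The Hopf map
\[ \C^2\to\C\times\R=\R^3,\qquad (z,y)\mapsto(2z\bar y,|z|^2-|y|^2), \]
identifies $\xi/S^1$ with $\zeta=Q\times_{\mathrm U(2)}\R^3$. This makes $X/S^1$ a smooth closed manifold that contains $Z$ with normal bundle $\zeta$.

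Let $P\to M^n$, $n\geq3$, be the principal circle bundle with Euler class $e$. Write $S^{n-1}\subset\C\times\R^{n-2}$ and $\alpha_y(z,x)=(yz,x)$ for $y\in S^1$. By definition \cite{GR23},
\[ \widetilde\Sigma_eM=P|_{M^\circ}\cup(S^{n-1}\times D^2), \]
where a point $(u,y)$ of $\partial(P|_{M^\circ})=S^{n-1}\times S^1$ is identified with $(\alpha_yu,y)$.

\begin{lemma}\label{L:action}
The manifold $\widetilde\Sigma_eM$ has a semi-free circle action with orbit space diffeomorphic to $M$, whose fixed set is $S^{n-3}$.
\end{lemma}

\begin{proof}
The principal action extends to $S^{n-1}\times D^2$ by $\lambda(z,x,y)=(\lambda z,x,\lambda y)$. This action is semi-free with fixed set $\{z=y=0\}$. Consider the invariant map
\[ \pi\colon S^{n-1}\times D^2\to D^n,\qquad \pi(z,x,y)=(a,b)=\Big(z\bar y,\sqrt{\tfrac{1+|y|^2}{2}}\,x\Big). \]
On the boundary it sends $(\alpha_yu,y)$ to $u$, so it matches the projection of $P$. Using $|z|^2+|x|^2=1$ we find
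\begin{equation}\label{E:hopf}
(2z\bar y,|z|^2-|y|^2)=(2a,1-|a|^2-2|b|^2).
\end{equation}
Conversely, given $(a,b)\in D^n$, equation \eqref{E:hopf} determines $(z,y)$ up to the circle action, and then $b$ determines $x$. The resulting point satisfies $|z|^2+|x|^2=1$. It also satisfies $|y|\leq1$, because $|a|^2+|b|^2$ is a convex combination of $|y|^2$ and $\frac12(1+|y|^2)$. Thus $\pi$ induces a bijection from the orbit space to $D^n$, whose inverse is smooth away from the fixed set. Near the fixed set and its image we use the coordinates $(z,y,x/|x|)$ and $(2a,1-|a|^2-2|b|^2,b/|b|)$. In these, $\pi$ is the product of the Hopf map and the identity of $S^{n-3}$. Hence the orbit space is $M^\circ\cup_{\mathrm{id}}D^n=M$.
\end{proof}

\section{Positive Ricci Curvature on Boundaries of Disc Bundles}\label{S:A}

We prove Theorem \ref{T:A} by induction over the handles, carrying along the following structure.

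\begin{definition}
Let $W$ be a compact manifold with non-empty boundary. A metric $g$ and a smooth function $h>0$ on $W$ form an \emph{admissible pair} if $\partial W$ is strictly convex for $g$ and the metric $g+h^2d\theta^2$ on $W\times S^1$ has positive Ricci curvature.
\end{definition}

By \eqref{E:warp}, the curvature condition means that $\Ric(g)>\Hess h/h$ and $\Delta h<0$. No condition is imposed on $\partial_\nu h$. Note that the metrics of the form $g+h^2d\theta^2$ are precisely the $\mathrm O(2)$-invariant metrics on $W\times S^1$.

\subsection{Removing the first handle}

Here we use the Sha--Yang neck in the form given in \cite[Lemma 3.3]{Re24}, and shift one warping function to make the boundary convex.

\begin{proposition}\label{P:first}
If $M^n$, $n\geq3$, is closed and admits positive Ricci curvature, then $M^\circ$ has an admissible pair.
\end{proposition}

\begin{proof}
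By \cite{Wr02}, see also \cite[Lemma 4.2]{Re24}, there is a metric $g$ of positive Ricci curvature on $M$ that has constant curvature $1$ near a closed ball of some small radius $s$. Let $M'$ be the complement of the open ball. Its boundary is round of radius $\sin s$ and has principal curvatures $-\cot s$.

Choose $\lambda\in(\cos s,1)$ and $\alpha\in(n-2,(n-2)/\lambda^2)$. Let $f$ be the even function with $f(0)=1$ and $f''=\frac{\alpha\lambda^2}{2}f^{-\alpha-1}$. Then $f\geq1$ and $f'^2=\lambda^2(1-f^{-\alpha})$, so $f'(T)>\cos s$ for some $T>0$. For $\sigma>0$ put $h(t)=f'(t+\sigma)$ and consider
\[ dt^2+f^2ds_{n-1}^2+h^2d\theta^2\qquad\text{on }[-\sigma/2,T]\times S^{n-1}\times S^1. \]
Write $\rho=f''/f>0$. As $f'$ is increasing, we have
\[ -\frac{h''}{h}=(\alpha+1)\rho+O(\sigma),\qquad \frac{f'h'}{fh}\leq\frac{f''(t+\sigma)}{f(t)}=\rho+O(\sigma). \]
Hence the Ricci curvatures in the directions of $\partial_t$ and $S^1$ are at least $(\alpha+2-n)\rho-O(\sigma)$. Since $1-f'^2\geq f^{-\alpha}$, those in the directions of $S^{n-1}$ are at least
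\[ (n-2)\frac{1-f'^2}{f^2}-2\rho-O(\sigma)\geq(n-2-\alpha\lambda^2)f^{-\alpha-2}-O(\sigma). \]
So the Ricci curvature is positive for small $\sigma$. The end $t=-\sigma/2$ is strictly convex for $dt^2+f^2ds_{n-1}^2$, because $f'<0$ there.

Rescale the metric, and then $h$, so that at $t=T$ the sphere has radius $\sin s$ and $h=1$. The principal curvatures at $t=T$ are then larger than $\cot s$ along the sphere and positive along the circle. Let $u$ solve $\Delta u=-1$ on $M'$ with $u|_{\partial M'}=0$. For small $\eta>0$, the metric $g+(1+\eta u)^2d\theta^2$ on $M'\times S^1$ has positive Ricci curvature, and its principal curvature along the circle is $O(\eta)$. The $\mathrm O(2)$-equivariant version of Theorem \ref{T:glue} now gives the admissible pair.
\end{proof}

\subsection{Removing further handles}

\begin{proposition}\label{P:remove}
Suppose that $W^n$ has an admissible pair $(g,h)$, and let $D\subset W$ be a neatly embedded disc of codimension $k\geq3$. Then the complement of an open tubular neighbourhood of $D$, with corners rounded, has an admissible pair.
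\end{proposition}

\begin{proof}
After an isotopy, $D$ meets $\partial W$ orthogonally, so $\partial D$ is strictly convex for the induced metric $g_D$. Let $h_D=h|_D$, and choose a function $\omega>0$ on $D$ with $\partial_\nu\omega>0$ on $\partial D$. Choose a tubular neighbourhood $U=D\times D^k$ with $U\cap\partial W=\partial D\times D^k$, such that $g=g_D+\omega^2dz^2$ at the points of $D\times\{0\}$. Here $z$ is the coordinate on $D^k$. (If $D$ is a point, all statements about $\partial D$ are void.)

Put $t=|z|$. For positive functions $f$ and $H$ of $t$ define
\[ g_f=g_D+\omega^2(dt^2+f^2ds_{k-1}^2),\qquad G_{f,H}=g_f+h_D^2H^2d\theta^2. \]
For $G_{f,H}$ we have $|dt|=1/\omega$ and
\begin{gather*}
\Hess t=ff'\,ds_{k-1}^2+\frac{h_D^2HH'}{\omega^2}d\theta^2-\frac{d\omega\otimes dt+dt\otimes d\omega}{\omega},\\
\Delta t=\mu|dt|^2,\qquad\text{where }\mu=(k-1)\frac{f'}{f}+\frac{H'}{H}.
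\end{gather*}
Thus \eqref{E:hyp} holds whenever $f',H'\geq0$, with a constant independent of $f$ and $H$. Moreover, the face over $\partial D$ has second fundamental form $\II_{\partial D}$ along $\partial D$ and principal curvatures $\partial_\nu\omega/\omega$ along $D^k$. So it is strictly convex for every $g_f$, and by \eqref{E:confII} it remains so when $g_f$ is multiplied by a positive function of $t$.

\emph{Step 1: Standard form near $D$.} Apply Lemma \ref{L:normal} to $W\times S^1$, with $S=D\times S^1$ and $G_0=G_{t,1}$. The resulting metric is $\mathrm O(2)$-invariant. It induces the metric $e^{-2\delta\phi}g_\chi$ on $W\setminus D$, where $g_\chi=g+\chi(g_0-g)$ and $g_0=g_D+\omega^2dz^2$.

We check that $\partial W\setminus D$ stays strictly convex. On the support of $\chi$, the coefficients of $g$, $g_0$ and $g_\chi$ differ by $O(\eta)$. The first derivatives of $g_\chi$ differ from $(1-\chi)\partial g+\chi\,\partial g_0$ by $\partial\chi\cdot(g_0-g)=O(\eta)$. Since $\II$ is linear in the first derivatives, we get
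\[ \II(g_\chi)=(1-\chi)\II(g)+\chi\,\II(g_0)+O(\eta). \]
The normal of $\partial W$ for $g_0$ annihilates $t$, so for $g_\chi$ we have $\partial_\nu t=O(t)$. Hence $\partial_\nu\phi$ is bounded independently of $\chi$. By \eqref{E:confII}, strict convexity holds if $\delta$ and $\eta$ are small. We fix them. The metric now equals $e^{-2\delta t^\beta}G_{t,1}$ on $\{0<t\leq2t_1\}$ for some $t_1\in(0,\frac12)$.

\emph{Step 2: Inserting the Schwarzschild metric.} For $m>0$ define $f_m$ and $H_m$ by
\[ f_m''=\tfrac{k-2}{2}m^{k-2}f_m^{1-k},\qquad f_m(0)=m,\quad f_m'(0)=0,\qquad H_m=f_m'. \]
Then $f_m'^2=1-(m/f_m)^{k-2}$, and $dt^2+f_m^2ds_{k-1}^2+H_m^2d\theta^2$ is Ricci-flat. Equivalently, $H_m$ is harmonic for $\gamma=dt^2+f_m^2ds_{k-1}^2$ and $\Ric(\gamma)=\Hess_\gamma H_m/H_m$. Since $f_m(t)=mf_1(t/m)$, we have $(f_m,H_m)\to(t,1)$ smoothly on compact subsets of $(0,\infty)$ as $m\to0$.

The function $V=f_m^{k-1}H_m$ vanishes at $0$, and its derivative $V'=(k-1)f_m^{k-2}-\frac k2m^{k-2}$ is increasing. Therefore $V\leq tV'$, that is,
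\[ \mu=V'/V\geq1/t. \]

Next we estimate $\Ric(G_{f_m,H_m})$ by applying \eqref{E:warp} twice. With respect to $g_{f_m}=g_D+\omega^2\gamma$,
\begin{align*}
\Ric(g_{f_m})&=\Ric(\gamma)+O(1),\\
\frac{\Hess(h_DH_m)}{h_DH_m}&=\frac{\Hess_\gamma H_m}{H_m}+O\Big(1+\frac{H_m'}{H_m}\Big),\\
\frac{\Delta(h_DH_m)}{h_DH_m}&=O(1),
\end{align*}
where the constants depend only on $g_D$, $\omega$ and $h_D$. The leading terms cancel, so $\Ric(G_{f_m,H_m})\geq-C'\mu$ for $t\leq1$. By Lemma \ref{L:gain}, for $t\leq t_*$,
\[ \Ric(e^{-2\delta t^\beta}G_{f_m,H_m})\geq(c\delta t^{\beta-1}-C')\,\mu\, G_{f_m,H_m}. \]
All constants are independent of $m$. After decreasing $t_1$, the right-hand side is positive on $\{0<t\leq2t_1\}$ for every $m$.

Using a fixed cut-off function, interpolate between $(f_m,H_m)$ on $(0,t_1]$ and $(t,1)$ near $2t_1$. Call the result $(f,H)$, and replace the metric on $\{0<t\leq2t_1\}$ by $e^{-2\delta t^\beta}G_{f,H}$. On $\{t_1\leq t\leq2t_1\}$ this converges smoothly to the metric of Step 1 as $m\to0$. So for small $m$, which we now fix, the Ricci curvature is positive everywhere. The face over $\partial D$ is still strictly convex.

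\emph{Step 3: The new boundary.} Remove $\{t<t_0\}$, where $t_0<t_1$. The outward normal of the new face for $g_f$ is $-\partial_t/\omega$. By \eqref{E:confII}, its principal curvatures for $e^{-2\delta t^\beta}g_f$ are positive multiples of
\[ \delta\beta t_0^{\beta-1}\qquad\text{and}\qquad\delta\beta t_0^{\beta-1}-\frac{f_m'(t_0)}{f_m(t_0)}. \]
Both are positive for small $t_0$.

It remains to round the corner. Near it, the manifold is $\{\rho_1\leq0,\rho_2\leq0\}$ for defining functions of the two faces with independent differentials. Both faces are strictly convex. So after replacing $\rho_i$ by $e^{A\rho_i}-1$ with $A$ large, both functions have positive definite Hessian near the corner. A regularized maximum of $\rho_1$ and $\rho_2$ is a convex function of $(\rho_1,\rho_2)$ whose partial derivatives are non-negative and add up to $1$. It therefore has positive definite Hessian and no critical points, and its zero set is a strictly convex rounding of the corner.
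\end{proof}

\subsection{Closing up the fibres}

\begin{proposition}\label{P:close}
If $W$ has an admissible pair $(g,h)$ and $E\to W$ has rank $q+1\geq2$, then $\partial\D(E)$ admits a metric of positive Ricci curvature. For a complex line bundle it can be chosen $S^1$-invariant.
\end{proposition}

\begin{proof}
We have $\partial\D(E)=\Sph(E)\cup\D(E|_{\partial W})$. Fix a metric connection on $E$ and put $\psi=h^{1/q}$. Then
\[ q\frac{\Hess\psi}{\psi}\leq\frac{\Hess h}{h},\qquad\frac{\Delta\psi}{\psi}+(q-1)\frac{|d\psi|^2}{\psi^2}=\frac{\Delta h}{qh}<0. \]
By \eqref{E:warp} and Lemma \ref{L:bundle}, the metric $g+\varepsilon^2\psi^2ds_q^2$ on $\Sph(E)$ has positive Ricci curvature for small $\varepsilon$.

Identify the fibre of $\D(E|_{\partial W})$ with a ball $F$ of radius $\pi/4$ in the unit sphere $S^{q+1}$, with radial coordinate $s$. Choose $\kappa>0$ with $\II_{\partial W}>\kappa/\psi$, and define
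\[ \hat G=g|_{\partial W}+2\varepsilon^2\psi^2g_F,\qquad v=\kappa\varepsilon\big(\cos s-\cos\tfrac\pi4\big). \]
By Lemma \ref{L:bundle}, $\Ric(\hat G)$ is bounded below independently of $\varepsilon$. We have $|dv|=O(1)$. The vertical block of $\Hess v$ is $-\kappa\cos s/(2\varepsilon\psi^2)$ times the metric. The horizontal block vanishes, since $v$ is invariant under the structure group, and the mixed block is $O(1)$. Hence, by \eqref{E:conf}, the Ricci curvature of $e^{2v}\hat G$ is bounded below by a positive multiple of $1/\varepsilon$ for small $\varepsilon$.

The two pieces induce the same metric on their common boundary. By \eqref{E:confII} and Lemma \ref{L:bundle}, the sum of their second fundamental forms has horizontal block $\II_{\partial W}-\kappa/(2\psi)$, vertical block $1/(\sqrt2\,\varepsilon\psi)+O(1)$ and mixed block $O(\varepsilon)$. It is positive definite for small $\varepsilon$, so Theorem \ref{T:glue} applies. For a complex line bundle all choices are $S^1$-invariant.
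\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
Write $W=W_0\subset\dots\subset W_s=M$, where $W_{i+1}$ is $W_i$ with one handle of index at least $3$ attached. The last handle has index $n$, as $M$ is closed. So $W_{s-1}$ has an admissible pair by Proposition \ref{P:first}. Each $W_i$ is obtained from $W_{i+1}$ by removing a neighbourhood of the cocore of the handle, which is a neat disc whose codimension is the index. By Proposition \ref{P:remove} and induction, $W$ has an admissible pair. Proposition \ref{P:close} completes the proof.
\end{proof}

\section{Positive Ricci Curvature on $\widetilde\Sigma_eM$}\label{S:B}

By Lemma \ref{L:action}, Theorem \ref{T:B} is a special case of the following result.

\begin{theorem}\label{T:codim4}
Let $X^{n+1}$, $n\geq3$, be a closed connected manifold with a semi-free circle action. Suppose that the fixed set $Z$ is non-empty and that all its components have codimension $4$. If $M=X/S^1$ admits a metric of positive Ricci curvature, then $X$ admits an invariant one.
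\end{theorem}

We use the notation of Subsection \ref{SS:semifree} and fix a connection on $Q$. Together with the standard connection of the Hopf fibration, it defines a connection form $\vartheta$ on the circle bundle $\Sph(\xi)\to\Sph(\zeta)$. The tangent bundle of $\Sph(\xi)$ then splits into three parts: the \emph{$Z$-directions}, which are horizontal over $Z$, the \emph{$S^2$-directions}, and the \emph{orbit direction}.

\subsection{The metric away from the fixed set}

Let $g$ have positive Ricci curvature on $M$. By uniqueness of tubular neighbourhoods, we may pull $g$ back by a diffeomorphism so that along $Z$ it agrees with the connection metric $g_0=g_Z+dr^2+r^2ds_2^2$ on $\zeta$, for some metric $g_Z$ on $Z$. For $g_0$ we have $\Hess r\geq0$ and $\Delta r=2/r$. Lemma \ref{L:normal} thus gives a metric of positive Ricci curvature on $M\setminus Z$ that equals $e^{-2\delta r^\beta}g_0$ near $Z$.

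For small $b>0$ let $M_b=M\setminus\{r<b\}$. Multiply the metric by the constant $e^{2\delta b^\beta}$ and call the result $g$ again. The boundary of $M_b$ has metric $g_Z+b^2ds_2^2$. By \eqref{E:confII}, its principal curvatures are $\kappa$ in the $Z$-directions and $\kappa-1/b$ in the $S^2$-directions, where
\[ \kappa=\delta\beta b^{\beta-1}\longrightarrow\infty\quad\text{as }b\to0. \]

Let $P\subset X$ be the preimage of $M_b$. Extend $\vartheta$ to a connection on $P\to M_b$ that is independent of $r$ near the boundary. Let $u$ solve $\Delta u=-1$ on $M_b$ with zero boundary values, and for $\eta,\ell>0$ put
\[ G_P=g+\ell^2(1+\eta\ell u)^2\vartheta^2. \]
Fix $b$ and $\eta$. By Lemma \ref{L:bundle}, the Ricci tensor of $G_P$ has horizontal block $\Ric(g)+O(\ell)$, vertical entry $\eta\ell+O(\ell^2)$ and mixed block $O(\ell)$. It is therefore positive definite for small $\ell$. The boundary metric is $g_Z+b^2ds_2^2+\ell^2\vartheta^2$. The second fundamental form is diagonal in the three directions, with entries
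\begin{equation}\label{E:outer}
\kappa,\qquad\kappa-\frac1b,\qquad\eta\ell\,\partial_\nu u.
\end{equation}

\subsection{The metric near the fixed set}

For $\varepsilon>0$, the Taub--NUT metric \cite{Ha77}
\[ V(d\rho^2+\rho^2ds_2^2)+\varepsilon^2V^{-1}\vartheta^2,\qquad V=1+\frac{\varepsilon}{2\rho}, \]
extends to a smooth, Ricci-flat, $\mathrm U(2)$-invariant metric on $\C^2$. In terms of the distance $t$ from the origin it is $dt^2+f^2ds_2^2+h^2\vartheta^2$, with $f=\rho\sqrt V$ and $h=\varepsilon/\sqrt V$. Differentiating, we obtain
\begin{equation}\label{E:TN}
f'=1-\frac{h}{4f},\qquad h'=\frac{h^2}{4f^2},\qquad h\leq\min\{\varepsilon,2f\},\qquad\frac t2\leq f\leq t.
\end{equation}
Define $t_b$ by $f(t_b)=b$, and let $\ell=h(t_b)\leq\varepsilon$. On $Y=Q\times_{\mathrm U(2)}\{t\leq t_b\}$ consider the smooth metric
\[ G_Y=dt^2+e^{2w}g_Z+f^2ds_2^2+h^2\vartheta^2,\qquad w=\tfrac\Lambda2(t_b^2-t^2). \]

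\begin{lemma}\label{L:fill}
Suppose that $j=\dim Z\geq1$. Then there are $\Lambda,b_0>0$ such that $G_Y$ has positive Ricci curvature for all $b\leq b_0$ and all $\varepsilon>0$.
\end{lemma}

\begin{proof}
We will take $b_0$ so small that $j\Lambda t^2\leq\frac12$ on $Y$; recall that $t\leq2b$. Write $G_Y=dt^2+G_t$. The shape operator $A$ of a level set has the constant eigenvalues $-\Lambda t$, $f'/f$ and $h'/h$ in the three directions. A geodesic of $G_t$ that starts in one of these three distributions stays in it, so $\operatorname{div}A=0$. Hence $\Ric(\partial_t,\cdot)$ vanishes on the level sets, and
\[ \Ric(\partial_t,\partial_t)=-\tr(A'+A^2),\qquad\Ric|_{\partial_t^\perp}=\Ric(G_t)-A'-(\tr A)A. \]

The metric $G_t$ submerses onto $(Z,e^{2w}g_Z)$ with totally geodesic Berger spheres as fibres, so we can use O'Neill's formulae \cite[9.36]{Be87}. The vertical block of $\Ric(G_t)$ is at least the Ricci tensor of the fibre. The horizontal block is bounded. The mixed block is given by pairing with the Killing fields generated by the divergence of the curvature of $Q$. Such Killing fields have length $O(f)$, and their component in the orbit direction is $O(h)$.

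Let $X_1$, $X_2$, $X_3$ be unit vectors in the $Z$-, $S^2$- and orbit directions. Since the Taub--NUT metric is Ricci-flat, we obtain
\begin{gather*}
\Ric(\partial_t,\partial_t)=j\Lambda(1-\Lambda t^2),\\
\Ric(X_1,X_1)\geq\Lambda+\Lambda t\Big(2\frac{f'}{f}+\frac{h'}{h}\Big)-j\Lambda^2t^2-C\geq\frac\Lambda2-C,\\
|\Ric(X_1,X_2)|\leq Cf,\qquad|\Ric(X_1,X_3)|\leq Ch,
\end{gather*}
where $C$ depends only on $g_Z$ and the connection on $Q$. On the sum of the $S^2$- and orbit directions we have $\Ric\geq j\Lambda tA$. By \eqref{E:TN}, the eigenvalues of $tA$ there are at least $\frac12$ and $\frac{h}{4f}$, respectively.

Take $\Lambda=2C+2$. Then $\Ric(\partial_t,\partial_t)\geq1$, and the diagonal bounds in the three directions are at least $1$, $1$ and $\frac{h}{2f}$. The squares of the mixed terms are at most $C^2b^2$ and $C^2h^2\leq4C^2b^2\frac{h}{2f}$. So $\Ric>0$ for $t>0$ if $b$ is small. As $\frac h{2f}\to1$ for $t\to0$, the lower bound is uniform near $Z$, and positivity extends to $Z$ by continuity.
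\end{proof}

\subsection{Gluing}

The metrics $G_Y$ and $G_P$ induce the same metric on $\Sph(\xi)$. By \eqref{E:TN} and \eqref{E:outer}, the sum of their second fundamental forms is diagonal, with entries
\[ \kappa-\Lambda t_b,\qquad\kappa-\frac{\ell}{4b^2},\qquad\ell\Big(\frac1{4b^2}+\eta\,\partial_\nu u\Big). \]
First choose $b\leq b_0$ with $\kappa>2\Lambda b$, so that the first entry is positive. Then choose $\eta$ so that the third entry is positive. Finally choose $\varepsilon$, and with it $\ell$, so small that the second entry is positive and $G_P$ has positive Ricci curvature. If $\dim Z\geq1$, Theorem \ref{T:glue} now gives an invariant metric of positive Ricci curvature on $P\cup Y\cong X$.

If $\dim Z=0$, the first entry is absent and $G_Y$ is Ricci-flat. The function $t^2$ has positive definite Hessian on $Y$, because $f',h'>0$. By \eqref{E:conf}, the metric $e^{\sigma(t_b^2-t^2)}G_Y$ has positive Ricci curvature for small $\sigma>0$. It has the same boundary metric as $G_Y$, and its second fundamental form differs by $O(\sigma)$. So we can again apply Theorem \ref{T:glue}. This proves Theorem \ref{T:codim4}.\qed

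\section{Applications}\label{S:appl}

\subsection{Boundaries of thickenings}

Let $K$ be a finite connected CW complex of dimension $d$ and let $m\geq\max\{6,d+3\}$. An $m$-dimensional \emph{thickening} of $K$ is a compact $m$-manifold $Y$ with a simple homotopy equivalence $K\to Y$, such that $\partial Y$ is connected and $\pi_1(\partial Y)\to\pi_1(Y)$ is an isomorphism. We use three theorems of Wall.
\begin{itemize}
\item[(W1)] A $(2d-m+1)$-connected map from $K$ to an $m$-manifold $M$ is homotopic to a composition $K\to W\subset M$, where $W$ is an $m$-dimensional thickening \cite{Wa66}.
\item[(W2)] If $m\geq2d+1$, two $m$-dimensional thickenings of $K$ are diffeomorphic if their tangent bundles are stably isomorphic over $K$ \cite{Wa66}.
\item[(W3)] If $C$ is a compact manifold of dimension at least $6$ and $(C,\partial C)$ is $2$-connected, then $C$ is built from a collar of $\partial C$ with handles of index at least $3$ \cite{Wa71}.
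\end{itemize}
If $W$ is compact and connected with non-empty boundary and $E\to W$ has rank at least $2$, then $\partial\D(E)$ is connected and has the fundamental group of $W$, by van Kampen's theorem. In particular, such a disc bundle over a thickening is again a thickening.

\begin{proposition}\label{P:thick}
Let $m\geq\max\{6,d+3,2d-1\}$ and $r\geq2$, and let $Y$ be an $(m+r)$-dimensional thickening of $K$. Let $\varphi\colon K\to M$ be a $2$-connected map to a closed $m$-manifold of positive Ricci curvature. Suppose that $TY$ is stably isomorphic over $K$ to $\varphi^*TM\oplus E$ for a bundle $E$ of rank $r$; this is automatic if $r\geq d$. Then $\partial Y$ admits a metric of positive Ricci curvature.
\end{proposition}

\begin{proof}
By (W1) there is a thickening $W\subset M$ of $K$ such that $(M,W)$ is $2$-connected. Let $C$ be the closure of its complement. By van Kampen's theorem, the inclusions between $\partial W$, $W$, $C$ and $M$ all induce isomorphisms on $\pi_1$. By excision in the universal cover and the Hurewicz theorem, $(C,\partial W)$ is $2$-connected. So (W3) shows that $W$ satisfies the hypothesis of Theorem \ref{T:A}. Regard $E$ as a bundle over $W$. Since $m+r\geq2d+1$, we have $\D(E)\cong Y$ by (W2).
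\end{proof}

\begin{theorem}\label{T:thick}
Let $N\geq6$ and let $Y$ be an $(N+1)$-dimensional thickening of $K$. Then $\partial Y$ admits a metric of positive Ricci curvature in each of the following cases.
\begin{enumerate}
\item $K$ is simply-connected and $d\leq3$.
\item $K$ is simply-connected, $Y$ is parallelizable and $N\geq2d$.
\item $K$ is simply-connected and $N\geq3d-2$.
\item $\pi_1(K)$ is finite and $N\geq N_0$, where $N_0$ depends only on $d$ and $\pi_1(K)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), recall that $K$ is homotopy equivalent to a wedge of copies of $S^2$, $S^3$ and Moore spaces $S^2\cup e^3$. Stable bundles over $K$ are classified by $w_2$. So by (W2), the manifold $Y$ is determined by $H_2(Y)$, the free group $H_3(Y)$, and $w_2\colon H_2(Y)\to\Z/2$. We realize these data by a disc bundle of rank $N-4$ over a suitable $W^5$.

Let $M^5$ be closed and simply-connected, let $L\subset M$ be a connected $2$-complex, and let $W$ be the complement of a smooth regular neighbourhood of $L$. Then $M$ is obtained from $W$ by attaching handles of index at least $3$. Hence $W$ is simply-connected, and $H_i(M,W)\cong H^{5-i}(L)$ by duality.

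For $M=S^5$ this gives $H_2(W)\cong H^2(L)$, $H_3(W)\cong H^1(L)$ and $H_4(W)=0$. Taking for $L$ a wedge of circles, $2$-spheres and Moore spaces $S^1\cup e^2$, we can realize any $H_2$ and any free $H_3$. Suppose that $w_2(Y)$ vanishes on the torsion subgroup. Then it is the reduction of an integral class, and we take for $E$ the sum of the corresponding complex line bundle and a trivial bundle.

Otherwise, decompose $H_2(Y)$ into cyclic groups of prime power or infinite order. Among the generators on which $w_2$ is non-zero, choose one of least order, say $2^j$, and add it to the other such generators. This gives $H_2(Y)=\Z/2^j\oplus H'$ with $w_2$ non-zero on the first summand and zero on $H'$.

Let $M=\mathrm{SU}(3)/\mathrm{SO}(3)$. It has positive Ricci curvature, $H_2(M)=\Z/2$, $H_3(M)=H_4(M)=0$ and $w_2\neq0$. Let $L_1=S^1\cup e^2$, with attaching map of degree $2^{j-1}$. Collapse $L_1$ onto $S^2$, map to the generator of $\pi_2(M)$, and perturb this map to an embedding. Then $H^2(M;\Z/2)\to H^2(L_1;\Z/2)$ is onto. The complement $W_1$ satisfies $H_3(W_1)=H_4(W_1)=0$, and there are exact sequences
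\begin{gather*}
0\to\Z/2^{j-1}\to H_2(W_1)\to H_2(M)\to0,\\
H^2(M;\Z/2)\to H^2(L_1;\Z/2)\to H_2(W_1;\Z/2)\to H_2(M;\Z/2)\to0.
\end{gather*}
So $H_2(W_1)$ is cyclic of order $2^j$, and $w_2(W_1)\neq0$. Now wedge $L_1$ with a complex $L_2$ inside a ball, where $H^2(L_2)\cong H'$ and $H^1(L_2)\cong H_3(Y)$. The new complement $W$ is the boundary connected sum of $W_1$ and the complement of $L_2$ in $S^5$. It has the required invariants, and we take $E$ trivial.

In both cases $\D(E)\cong Y$, and Theorem \ref{T:A} proves (1).

For (2) and (3) we may now assume $d\geq4$. The constant map $K\to S^m$ is $2$-connected. We apply Proposition \ref{P:thick} with $(m,r)=(N-1,2)$ in case (2), and with $(m,r)=(2d-1,N+2-2d)$ in case (3).

For (4), embed $\Gamma=\pi_1(K)$ in $\mathrm{SO}(k)$ for some $k\geq3$, and let $l=d+3$. The Stiefel manifold $V=\mathrm{SO}(k+l)/\mathrm{SO}(l)$ is $(l-1)$-connected and has dimension at least $3l$. Its normal homogeneous metric has positive Ricci curvature \cite{Na79}, and $\Gamma$ acts freely and isometrically on it. By obstruction theory there is a map $K\to V/\Gamma$ that induces an isomorphism on $\pi_1$. It is $2$-connected, since $\pi_2(V)=0$. So Proposition \ref{P:thick} applies whenever $N\geq\dim V+d+1$.
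\end{proof}

\subsection{Spinning without curvature assumptions}

\begin{proof}[Proof of Theorem \ref{T:C}]
We apply Theorem \ref{T:thick} with $N=n+p$. For $p\geq2$, the manifolds $\D(E)$ and $\D(E|_{B^\circ})$ are thickenings of complexes of dimension at most $n$ with fundamental group $\pi_1(B)$. Their boundaries are $\Sph(E)$ and $\Sigma_EB$. So case (4) of that theorem proves the first assertion.

Let $B$ be simply-connected. Case (3) with $d=n$ applies to $\Sph(E)$ if $p\geq2n-2$. For $n\geq5$, Poincar\'e duality shows that $H_{n-1}(B^\circ)=H_n(B^\circ)=0$ and that $H_{n-2}(B^\circ)$ is free. Hence $B^\circ$ is homotopy equivalent to a finite complex of dimension at most $n-2$, and $\D(E|_{B^\circ})$ is a thickening of it for all $p\geq1$. Case (3) applies if $p\geq2n-8$, and case (1) applies if $n=5$.
\end{proof}

\subsection{Prescribed homotopy types}

\begin{proof}[Proof of Theorem \ref{T:D}]
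By (W1) there is a thickening $Y\subset\R^{N+1}$ of $K$. It is parallelizable, so $X=\partial Y$ admits a metric of positive Ricci curvature by Theorem \ref{T:thick}(2). Both $X$ and $Y$ are simply-connected, and $H_i(Y,X)\cong H^{N+1-i}(K)=0$ for $i\leq N-d$. By the Hurewicz theorem, $X\to Y\simeq K$ is $(N-d)$-connected.

For the last assertion, let $K$ be a Moore complex of dimension at most $3$ with the given second homology group. Then $N-d\geq3$, so $H_2(X)\cong H_2(K)$.
\end{proof}

\begin{thebibliography}{BWW19}

\bibitem[Ba65]{Ba65} D. Barden, \emph{Simply connected five-manifolds}, Ann. of Math. (2) 82 (1965), 365--385.

\bibitem[Be87]{Be87} A. L. Besse, \emph{Einstein manifolds}, Springer, Berlin, 1987.

\bibitem[BWW19]{BWW19} B. Botvinnik, M. G. Walsh and D. J. Wraith, \emph{Homotopy groups of the observer moduli space of Ricci positive metrics}, Geom. Topol. 23 (2019), 3003--3040.

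\bibitem[BNS25]{BNS25} E. Bru\`e, A. Naber and D. Semola, \emph{Compact manifolds with unbounded nilpotent fundamental groups and positive Ricci curvature}, arXiv:2504.09603.

\bibitem[GR23]{GR23} F. Galaz-Garc\'ia and P. Reiser, \emph{Free torus actions and twisted suspensions}, arXiv:2305.06068.

\bibitem[Ha77]{Ha77} S. W. Hawking, \emph{Gravitational instantons}, Phys. Lett. A 60 (1977), 81--83.

\bibitem[Hi74]{Hi74} N. Hitchin, \emph{Harmonic spinors}, Advances in Math. 14 (1974), 1--55.

\bibitem[HNW25]{HNW25} E. Hupp, A. Naber and K.-H. Wang, \emph{Lower Ricci curvature and nonexistence of manifold structure}, Geom. Topol. 29 (2025).

\bibitem[KW11]{KW11} V. Kapovitch and B. Wilking, \emph{Structure of fundamental groups of manifolds with Ricci curvature bounded below}, arXiv:1105.5955.

\bibitem[Li26]{Li26} W.-Q. Li, \emph{Positive Bakry--\'Emery Ricci curvature on homotopy spheres}, arXiv:2608.24394.

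\bibitem[Lo03]{Lo03} J. Lott, \emph{Some geometric properties of the Bakry--\'Emery--Ricci tensor}, Comment. Math. Helv. 78 (2003), 865--883.

\bibitem[Na79]{Na79} J. C. Nash, \emph{Positive Ricci curvature on fibre bundles}, J. Differential Geom. 14 (1979), 241--254.

\bibitem[Pe97]{Pe97} G. Perelman, \emph{Construction of manifolds of positive Ricci curvature with big volume and large Betti numbers}, in: Comparison geometry, Math. Sci. Res. Inst. Publ. 30, Cambridge Univ. Press, 1997, 157--163.

\bibitem[Re23]{Re23} P. Reiser, \emph{Generalized surgery on Riemannian manifolds of positive Ricci curvature}, Trans. Amer. Math. Soc. 376 (2023), 3397--3418.

\bibitem[Re24]{Re24} P. Reiser, \emph{Positive Ricci curvature on twisted suspensions}, arXiv:2401.06587.

\bibitem[RT24]{RT24} P. Reiser and F. Tripaldi, \emph{Surgery and positive Bakry--\'Emery Ricci curvature}, arXiv:2410.18859.

\bibitem[SW15]{SW15} C. Searle and F. Wilhelm, \emph{How to lift positive Ricci curvature}, Geom. Topol. 19 (2015), 1409--1475.

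\bibitem[SY91]{SY91} J.-P. Sha and D. Yang, \emph{Positive Ricci curvature on the connected sums of $S^n\times S^m$}, J. Differential Geom. 33 (1991), 127--137.

\bibitem[Wa66]{Wa66} C. T. C. Wall, \emph{Classification problems in differential topology IV. Thickenings}, Topology 5 (1966), 73--94.

\bibitem[Wa71]{Wa71} C. T. C. Wall, \emph{Geometrical connectivity I}, J. London Math. Soc. (2) 3 (1971), 597--604.

\bibitem[Wr98]{Wr98} D. J. Wraith, \emph{Surgery on Ricci positive manifolds}, J. Reine Angew. Math. 501 (1998), 99--113.

\bibitem[Wr02]{Wr02} D. J. Wraith, \emph{Deforming Ricci positive metrics}, Tokyo J. Math. 25 (2002), 181--189.

\end{thebibliography}

\end{document}
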